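\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}
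\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A density version of Rado's theorem and the multiplicative thickness of translates of $\IP_0^*$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We investigate which multiplicative patterns are forced by the additive largeness of a set of integers. Our main result answers a question of Glasscock, Koutsogiannis and Richter. It contains the following statement.
\begin{Thm}
Let $A\subset\N$ and $r\in\N$, and assume that for any $x_1,\ldots,x_r\in\N$ some non-empty subsum of $x_1+\ldots+x_r$ lies in $A$. Then for every $t\in\Z$ there is $N\in\N$ such that $A+t$ contains a dilate of every finite set of positive integers congruent to $1$ modulo $N$. In particular, $A+t$ contains arbitrarily long geometric progressions.
\end{Thm}
The proof rests on a density version of Rado's theorem: a set which has positive upper Banach density inside every nil-Bohr neighbourhood of $0$ contains a solution of every partition regular system of homogeneous linear equations, and up to sets of zero density this condition is also necessary. We give applications to Ramsey theory and to multiple recurrence. We also show that translates of $\Delta^*$ sets contain arbitrarily long geometric progressions and that all syndetic sets contain arbitrarily long harmonic progressions.
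\end{abstract}

\small
\tableofcontents
\normalsize

\section{Introduction}

A set $S\subset\N=\{1,2,\ldots\}$ is called \emph{syndetic} if for some $d\in\N$ it meets every block of $d$ consecutive positive integers. By van der Waerden's theorem, such a set contains arbitrarily long arithmetic progressions. Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} asked whether it must also contain arbitrarily long \emph{geometric progressions} $\{n,n\rho,\ldots,n\rho^k\}$, with $n,\rho\in\N$ and $\rho\geq2$. Positive density does not suffice, as the squarefree numbers show. The following theorem gives an affirmative answer for typical syndetic sets of dynamical origin.

\begin{Theorem}[Glasscock--Koutsogiannis--Richter \cite{GKR}]
Let $T$ be a minimal homeomorphism of a compact metric space $X$. For all $x$ in a residual subset of $X$ and all non-empty open $U\subset X$, the set $\{n\in\N:T^nx\in U\}$ contains arbitrarily long geometric progressions.
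\end{Theorem}

For $N\in\N$ let $S_N$ denote the multiplicative semigroup $\{n\in\N:n\equiv1\bmod N\}$. A set $A\subset\Z$ is \emph{multiplicatively thick in the coset} $mS_N$, where $m\in\N$, if for every finite $F\subset S_N$ there is $n\in S_N$ with $mnF\subset A$. This is much stronger than containing long geometric progressions, for which one only needs $F=\{1,N+1,\ldots,(N+1)^k\}$. Glasscock strengthened the conclusion of the theorem above to thickness in a coset, and for nilsystems\footnote{In this paper a \emph{nilsystem} is a pair $(X,T)$ where $X=G/\Gamma$, $G$ is a connected and simply connected nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, and $Tx=ax$ for some $a\in G$. We do not assume minimality. Translations on more general nilmanifolds embed in these (see \cite{Lei05a}), so they yield the same sets and sequences.} he removed the restriction to typical points. A \emph{nil-Bohr set} is a non-empty set of the form $\{n\in\Z:T^nx\in U\}$, where $(X,T)$ is a nilsystem, $x\in X$ and $U\subset X$ is open. It is called \emph{nil-Bohr$_0$} if it contains $0$.

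\begin{Theorem}[Glasscock \cite{Gla}]\label{thm:Gla}
Every nil-Bohr set is multiplicatively thick in a coset $mS_N$.
\end{Theorem}

Both results concern sets that come with a dynamical description. We are interested in classes of syndetic sets that are defined by a purely combinatorial condition.

\begin{Definition}\
\begin{description}
\item[($\IP_0$ and $\IP_0^*$ sets).] Let $\FS(x_1,\ldots,x_r)$ be the set of all sums $\sum_{i\in I}x_i$ with $\emptyset\neq I\subset\{1,\ldots,r\}$. A set $C\subset\N$ is \emph{$\IP_0$} if it contains a set $\FS(x_1,\ldots,x_r)$ for every $r$. A set $A\subset\N$ is \emph{$\IP_0^*$} if $\N\setminus A$ is not $\IP_0$.
\item[(Rado and Rado$^*$ sets).] A finite system of homogeneous linear equations with integer coefficients is \emph{partition regular} if it has a monochromatic solution in every finite colouring of $\N$. A set $C\subset\N$ is a \emph{Rado set} if every such system has a solution in $C$. A set $A\subset\N$ is \emph{Rado$^*$} if $\N\setminus A$ is not a Rado set.
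\end{description}
\end{Definition}

By Folkman's theorem Rado sets are $\IP_0$, so $\IP_0^*$ sets are Rado$^*$.

\begin{Example}\label{ex}
The following sets are Rado$^*$.
\begin{enumerate}[label=(\arabic*)]
\item The positive elements of a nil-Bohr$_0$ set. They form an $\IP_0^*$ set by a theorem of Bergelson and Leibman \cite{BL}.
\item The complement of a sum-free set, or of a set containing no configuration of the form $\{y,x,x+y,\ldots,x+ky\}$ for some fixed $k$.
\item The set $\{n\in\N:\mu(E\cap T_1^{-n}E\cap\ldots\cap T_k^{-n}E)>0\}$, where $T_1,\ldots,T_k$ are commuting invertible transformations preserving a probability measure $\mu$ and $\mu(E)>0$. It is $\IP_0^*$ by the work of Furstenberg and Katznelson \cite{FK85}.
\end{enumerate}
\end{Example}

Glasscock, Koutsogiannis and Richter asked whether all syndetic sets are multiplicatively thick in a coset of some $S_N$, and they singled out the $\IP_0^*$ sets as a test case. The $\IP_0^*$ property is compatible with dilations, which makes it easy to find multiplicative patterns in such a set. A translation destroys this compatibility, and so the difficulty lies with the translates.

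\begin{Question}[cf.\ {\cite[Questions 9.6 and 9.7]{GKR}}]\label{q}
Is every translate of an $\IP_0^*$ set multiplicatively thick in a coset of some $S_N$?
\end{Question}

We show that the answer is yes, even for Rado$^*$ sets.

\begin{Maintheorem}\label{A}
Let $A\subset\N$ be a Rado$^*$ set and let $t\in\Z$. There exist $m,N\in\N$ such that for every finite $F\subset S_N$ the set
\[
\{n\in S_N: mnF\subset A+t\}
\]
is syndetic. If $t\geq1$ one can take $m=t$. In particular, $A+t$ is multiplicatively thick in $mS_N$ and contains arbitrarily long geometric progressions.
\end{Maintheorem}

Every nil-Bohr set is a translate of a nil-Bohr$_0$ set, so Theorem \ref{A} contains Theorem \ref{thm:Gla}. The passage to arbitrary Rado$^*$ sets is made possible by the next result. We write $d^*$ for upper Banach density\footnote{For $H\subset\Z^r$ we put $d^*(H):=\lim_{M\to\infty}\max_Q|H\cap Q|/M^r$, where $Q$ ranges over the translates of $\{1,\ldots,M\}^r$.} and call a set $Z$ \emph{null} if $d^*(Z)=0$.

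\begin{Maintheorem}[A density version of Rado's theorem]\label{B}
For $C\subset\N$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $d^*(C\cap R)>0$ for every nil-Bohr$_0$ set $R$;
\item $C\setminus Z$ is a Rado set for every null set $Z$;
\item $C\setminus Z$ is an $\IP_0$ set for every null set $Z$.
\end{enumerate}
Consequently, every Rado$^*$ set contains all positive elements of some nil-Bohr$_0$ set, apart from a null set.
\end{Maintheorem}

The model for the last assertion is F{\o}lner's theorem \cite{Fol}, according to which $E-E$ contains a Bohr neighbourhood of $0$ up to a null set whenever $d^*(E)>0$. Huang, Shao and Ye \cite{HSY} proved the nil-Bohr analogue for the set of common differences of $k$-term progressions in $E$. For general $\IP_0^*$ sets the closest earlier result is due to Host and Kra \cite{HK11}, who extended a theorem of Bergelson, Furstenberg and Weiss \cite{BFW}. It applies to a wider class of sets and provides a nil-Bohr$_0$ set only along a sequence of long intervals. Information of that kind does not imply thickness (see Theorem \ref{F}(b) below).

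Theorem \ref{A} has the following dual form.

\begin{Maincorollary}\label{C}
Let $B\subset\N$. Suppose that for every $N\in\N$ there is a finite $F\subset S_N$ such that $nF\cap B\neq\emptyset$ for all $n\in S_N$. Then $(B-1)\cap\N$ is a Rado set.
\end{Maincorollary}

One may take, for instance, $B=\{n\in\N:\max_i|g_i(n)-1|<\epsilon\}$, where $g_1,\ldots,g_k$ are completely multiplicative functions of modulus one.\footnote{The closure of the image of $S_N$ under $(g_1,\ldots,g_k)$ is a compact group. Choose $F$ so that its image is $\epsilon$-dense in that group.} Recurrence properties of shifted level sets of multiplicative functions were obtained in \cite{FH,BKLR}. Corollary \ref{C} does not require $B$ to be described by multiplicative functions.

A classical theorem of Hindman \cite{Hin} finds additive and multiplicative structure in one and the same colour class. We obtain a version in which the additive structure is centred at $1$ instead of $0$.

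\begin{Maincorollary}\label{D}
Every finite colouring of $\N$ has a colour class $C$ such that $(C-1)\cap\N$ is a Rado set, $C$ contains arbitrarily long geometric progressions, and $C$ contains all finite products of an infinite sequence. Moreover, the equation $x+y=zw+1$ has a monochromatic solution with $x,y,z,w\geq2$.
\end{Maincorollary}

In ergodic theory we get the following. Part (a) extends the result of \cite{HSY} mentioned above from powers of one transformation to commuting transformations.

\begin{Maincorollary}\label{E}
Let $T_1,\ldots,T_k$ be commuting invertible measure preserving transformations of a probability space $(X,\mu)$, let $\mu(E)>0$, and put
\[
A:=\{n\in\N:\mu(E\cap T_1^{-n}E\cap\ldots\cap T_k^{-n}E)>0\}.
\]
\begin{enumerate}[label=(\alph*)]
\item Apart from a null set, $A$ contains all positive elements of a nil-Bohr$_0$ set.
\item Let $(V_n)_{n\in\N}$ be an action of $(\N,\cdot)$ by invertible measure preserving transformations of a probability space $(Y,\nu)$, and let $\nu(E')>0$. Then there is $n$ with $n-1\in A$ and $\nu(E'\cap V_n^{-1}E'\cap\ldots\cap V_{n^k}^{-1}E')>0$.
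\end{enumerate}
\end{Maincorollary}

We do not settle the question of \cite{BBHS} for arbitrary syndetic sets. Our last two results show what we can prove beyond the setting of Theorem \ref{A}. A set $A\subset\N$ is \emph{$\Delta^*$} if it meets $\{s_j-s_i:i<j\}$ for every infinite sequence $s_1<s_2<\ldots$ in $\N$. Such sets are syndetic, and the theorems of \cite{BFW,HK11} apply to them.

\begin{Maintheorem}\label{F}\
\begin{enumerate}[label=(\alph*)]
\item Every translate of a $\Delta^*$ set contains arbitrarily long geometric progressions.
\item There is a $\Delta^*$ set $A$ such that $A+1$ is not multiplicatively thick in any coset of any $S_N$.
\end{enumerate}
\end{Maintheorem}

A \emph{harmonic progression} is a finite sequence of distinct positive integers whose reciprocals form an arithmetic progression. Like geometric progressions, these can be avoided by sets of positive density (see Example \ref{ex:harm}). For them the analogue of the question of \cite{BBHS} has a complete answer.

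\begin{Maintheorem}\label{G}
Every syndetic set contains arbitrarily long harmonic progressions.
\end{Maintheorem}

\paragraph{Structure of the paper:}
Section \ref{sec:prelim} collects the known results that we use. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main}. Corollaries \ref{C}, \ref{D} and \ref{E} are deduced in Section \ref{sec:appl}. Section \ref{sec:beyond}, which is independent of the others, contains the proofs of Theorems \ref{F} and \ref{G}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nilsystems and nilsequences}

Let $G$ be a connected and simply connected nilpotent Lie group and let $\Gamma$ be a discrete cocompact subgroup. Every $g\in G$ has a unique $j$-th root $g^{1/j}=\exp(j^{-1}\log g)$ for each integer $j\neq0$. We call $g$ \emph{rational} if $g^j\in\Gamma$ for some $j\in\N$.

\begin{Theorem}[see \cite{Lei05a,Lei05b} for (a), (b) and {\cite[Chapter 5]{CG}} for (c)]\label{thm:nil}\
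\begin{enumerate}[label=(\alph*)]
\item The orbit closure of a point of $G/\Gamma$ under finitely many commuting elements of $G$ is minimal and uniquely ergodic.
\item For $a\in G$, the closure of $\{a^n\Gamma:n\in\Z\}$ equals $H\Gamma/\Gamma$ for a closed subgroup $H$ that contains $a$ and in which $H\cap\Gamma$ is cocompact.
\item The rational elements form a dense subgroup of $G$. The group generated by $\Gamma$ and finitely many rational elements contains $\Gamma$ with finite index.
\end{enumerate}
\end{Theorem}

By (a), nil-Bohr sets have bounded gaps in $\Z$.

\begin{Lemma}\label{lem:bohr}
Let $R$ and $R'$ be nil-Bohr$_0$ sets and let $j\in\Z\setminus\{0\}$. Then $R\cap R'$, $\{n:jn\in R\}$ and $jR$ are nil-Bohr$_0$ sets, and every translate of $R$ is a nil-Bohr set.
\end{Lemma}

\begin{proof}
Write $R=\{n:a^nx\in U\}$. For $R\cap R'$ use the product system, and for the second set use $a^j$. For $jR$ use the product of the translation by $a^{1/j}$ and the rotation of $\R/\Z$ by $1/j$. For $R+t$ replace $x$ by $a^{-t}x$.
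\end{proof}

A \emph{basic nilsequence} on $\Z^r$ is a function $h\mapsto\Phi(a_1^{h_1}\cdots a_r^{h_r}x)$, where $a_1,\ldots,a_r\in G$ commute, $x\in G/\Gamma$ and $\Phi\colon G/\Gamma\to\R$ is continuous. A \emph{nilsequence} is a uniform limit of basic nilsequences. Nilsequences form an algebra which is closed under composition with continuous functions and under the substitutions $h\mapsto jh+h_0$. We need three further properties.
\begin{enumerate}[label=(N\arabic*)]
\item The averages of a nilsequence $\phi$ over cubes of side $M$ converge as $M\to\infty$, uniformly in the position of the cube, to a number $\mathbb{M}(\phi)$.
\item If $\phi\geq0$ is a nilsequence and $\mathbb{M}(\phi)=0$, then $\phi$ vanishes identically.
\item Every sequence of translates of a nilsequence has a subsequence that converges pointwise to a nilsequence.
\end{enumerate}
Property (N1) comes from unique ergodicity. Property (N2) comes from minimality: if $\phi(h_0)>\epsilon$, then approximation by a basic nilsequence shows that $\{\phi>\epsilon\}$ meets every large cube. Property (N3) follows from the compactness of $G/\Gamma$ and a diagonal argument.

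A bounded function on $\Z^r$ is a \emph{null sequence} if the averages of its absolute value over cubes of side $M$ tend to $0$ uniformly as $M\to\infty$.

\subsection{Multiple correlation sequences}

By a \emph{linear form} we mean a homomorphism $\Z^r\to\Z$. We use the ergodic form of Furstenberg's correspondence principle.

\begin{Theorem}[see {\cite[Proposition 3.9]{Fur}} and {\cite[Section 3]{BHK}}]\label{thm:corr}
Let $E\subset\Z$ with $d^*(E)>0$. There exist an invertible ergodic probability preserving system $(X,\mu,T)$, a set $\tilde E\subset X$ with $\mu(\tilde E)>0$, and intervals $I_k\subset\Z$ with $|I_k|\to\infty$, such that for every finite $K\subset\Z$
\[
\lim_{k\to\infty}\frac{|\{m\in I_k:m+K\subset E\}|}{|I_k|}=\mu\Big(\bigcap_{n\in K}T^{-n}\tilde E\Big).
\]
\end{Theorem}

The next theorem goes back, for $r=1$, to Bergelson, Host and Kra \cite{BHK}.

\begin{Theorem}[Leibman \cite{Lei10,Lei15}, Host--Kra \cite{HK05}]\label{thm:dec}
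Let $(X,\mu,T)$ be an invertible ergodic probability preserving system, let $\tilde E\subset X$ be measurable, let $\cL$ be a finite set of linear forms on $\Z^r$, and put $\kappa(h):=\mu\big(\bigcap_{\ell\in\cL}T^{-\ell(h)}\tilde E\big)$.
\begin{enumerate}[label=(\alph*)]
\item The function $\kappa$ is the sum of a nilsequence and a null sequence.
\item For every $\epsilon>0$ there are a nilsystem $(Y,V)$, a probability measure $\nu$ on $Y$ and a continuous $g\colon Y\to[0,1]$ such that
\[
\kappa(h)-\int_Y\prod_{\ell\in\cL}g(V^{\ell(h)}y)\,d\nu(y)
\]
is the sum of a null sequence and a function bounded by $\epsilon$.
\end{enumerate}
\end{Theorem}

Part (b) is the usual reduction to nilsystems, which is also the first step in the proof of (a). Replacing the indicator function of $\tilde E$ by its conditional expectation on a Host--Kra factor of sufficiently high order changes $\kappa$ by a null sequence. That factor is an inverse limit of nilsystems, and approximating the conditional expectation in $L^1$ by a continuous function on one of them changes $\kappa$ by a uniformly small amount.

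\subsection{Partition regular systems}

For $p,c\in\N$ and $x\in\Z^r$ define
\[
D_{p,c}(x):=\Big\{cx_j+\sum_{i>j}a_ix_i:1\leq j\leq r,\ a_i\in\Z,\ |a_i|\leq p\Big\}.
\]

\begin{Theorem}[Deuber \cite{Deu}]\label{thm:Deu}
For every partition regular system of homogeneous linear equations there are $r,p,c\in\N$ such that the system has a solution in every set $D_{p,c}(x)\subset\N$ with $x\in\N^r$.
\end{Theorem}

\section{A density version of Rado's theorem}\label{sec:main}

\subsection{A counting version of Theorem \ref{B}}

We will construct the sets $D_{p,c}(x)$ one generator at a time. For the induction to work, we have to produce a positive proportion of all tuples $x$, and to do so inside any prescribed neighbourhood of the following kind.

\begin{Definition}
A \emph{basic neighbourhood} in $\Z^r$ is a set of the form
\[
W(\cL,R):=\{h\in\Z^r:\ell(h)\in R\text{ for all }\ell\in\cL\},
\]
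where $\cL$ is a finite set of linear forms and $R\subset\Z$ is a nil-Bohr$_0$ set.
\end{Definition}

By Lemma \ref{lem:bohr}, the intersection of two basic neighbourhoods contains a third one, and a basic neighbourhood in $\Z$ is a nil-Bohr$_0$ set.

\begin{Theorem}\label{thm:count}
Let $C\subset\N$ satisfy $d^*(C\cap R)>0$ for every nil-Bohr$_0$ set $R$. Then for all $r,p,c\in\N$ and every basic neighbourhood $W\subset\Z^r$,
\[
d^*\big(\{x\in W:D_{p,c}(x)\subset C\}\big)>0.
\]
\end{Theorem}

The inductive step is supplied by the following proposition. It is essential that the exceptional set is null, and not merely small, because the set of tuples given by the inductive hypothesis has a density over which we have no control.

\begin{Proposition}\label{prop:rec}
Let $E\subset\Z$ with $d^*(E)>0$ and let $\cL$ be a finite set of linear forms on $\Z^r$ containing the zero form. There exist $\eta>0$, intervals $I_k$ with $|I_k|\to\infty$, a nil-Bohr$_0$ set $R$ and a null set $Z\subset\Z^r$ such that for all $h\in W(\cL,R)\setminus Z$,
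\[
\lim_{k\to\infty}\frac{|\{m\in I_k:m+\ell(h)\in E\text{ for all }\ell\in\cL\}|}{|I_k|}\geq\eta.
\]
\end{Proposition}

We prove Proposition \ref{prop:rec} in Subsection \ref{sec:rec}. To pass from Theorem \ref{B} to Theorem \ref{A} we need a form of Theorem \ref{thm:Gla} which tolerates null sets and in which the coset is prescribed.

\begin{Proposition}\label{prop:thick}
Let $R$ be a nil-Bohr set, let $m\in R\cap\N$, and let $A\subset\Z$ be such that $(R\cap\N)\setminus A$ is null. Then there is $N\in\N$ such that $\{n\in S_N:mnF\subset A\}$ is syndetic for every finite $F\subset S_N$.
\end{Proposition}

The substance of Proposition \ref{prop:thick}, including the use of rational points in its proof, is due to Glasscock \cite{Gla}. A short argument is included in Subsection \ref{sec:thick}. We first deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $p$ and $c$ and argue by induction on $r$. For $r=1$, multiplication by $c$ maps the set in question onto $C\cap cW$. This set has positive upper Banach density, since $cW$ is nil-Bohr$_0$ by Lemma \ref{lem:bohr}.

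Assume the statement for $r$. Write the points of $\Z^{r+1}$ as $(n,h)$ with $n\in\Z$ and $h\in\Z^r$, and let
\[
W=\{(n,h):j_in+\ell_i(h)\in R\text{ for all }i\in I\}
\]
be a basic neighbourhood. The conditions with $j_i=0$ define a basic neighbourhood $W_0\subset\Z^r$. Let $I':=\{i\in I:j_i\neq0\}$, and let $\cL_p$ be the set of linear forms on $\Z^r$ with coefficients in $[-p,p]$. Then
\[
D_{p,c}(n,h)=\{cn+\ell(h):\ell\in\cL_p\}\cup D_{p,c}(h).
\]

By the case $r=1$, the set
\[
E_1:=\{n\in\Z:cn\in C\text{ and }j_in\in R\text{ for all }i\in I'\}
\]
has positive upper Banach density. Let $J\in\N$ be a common multiple of $c$ and of the $j_i$, $i\in I'$, and put
\[
E:=JE_1,\qquad\cL:=\Big\{\frac{J}{j_i}\ell_i:i\in I'\Big\}\cup\Big\{\frac Jc\ell:\ell\in\cL_p\Big\}.
\]
Suppose that
\begin{equation}\label{eq:good}
m+\ell(h)\in E\quad\text{for all }\ell\in\cL.
\end{equation}
As $\cL$ contains the zero form, $m=Jn$ for some $n\in\Z$. For $i\in I'$ we have $Jn+(J/j_i)\ell_i(h)=Jn'$ with $n'\in E_1$, and hence $j_in+\ell_i(h)=j_in'\in R$. In the same way $cn+\ell(h)\in C$ for all $\ell\in\cL_p$. Thus, if \eqref{eq:good} holds, $h\in W_0$ and $D_{p,c}(h)\subset C$, then $(n,h)\in W$ and $D_{p,c}(n,h)\subset C$.

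Apply Proposition \ref{prop:rec} to $E$ and $\cL$. We obtain $\eta$, intervals $I_k$, a basic neighbourhood $W_1$ and a null set $Z$. By the inductive hypothesis, the set
\[
H:=\{h\in W_0\cap W_1:D_{p,c}(h)\subset C\}\setminus Z
\]
satisfies $\delta:=d^*(H)>0$. There are arbitrarily large cubes $Q\subset\Z^r$ with $|H\cap Q|\geq\delta|Q|/2$. For such a cube and all sufficiently large $k$, at least $\delta\eta|I_k||Q|/4$ pairs $(m,h)\in I_k\times(H\cap Q)$ satisfy \eqref{eq:good}. The corresponding pairs $(m/J,h)$ lie in a box of the same shape as $I_k\times Q$. So the set $\{x\in W:D_{p,c}(x)\subset C\}$ has density at least $\delta\eta/4$ in boxes all of whose sides are arbitrarily long, and its upper Banach density is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Property (i) is unaffected by the removal of a null set. Hence (i) implies (ii), by Theorems \ref{thm:count} and \ref{thm:Deu}. Here we use that $D_{p,c}(x)\subset\N$ forces $x\in\N^r$. Since Rado sets are $\IP_0$, (ii) implies (iii). If (i) fails, then $Z:=C\cap R$ is null for some nil-Bohr$_0$ set $R$. The set $C\setminus Z$ is disjoint from the $\IP_0^*$ set $R\cap\N$ (Example \ref{ex}(1)), so (iii) fails as well.

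Finally, if $A$ is Rado$^*$, then $C:=\N\setminus A$ violates (ii) and therefore (i). This means that $(R\cap\N)\setminus A$ is null for some nil-Bohr$_0$ set $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B} there is a nil-Bohr$_0$ set $R$ such that $(R\cap\N)\setminus A$ is null. Then $R+t$ is a nil-Bohr set containing $t$, and $((R+t)\cap\N)\setminus(A+t)$ is null. Let $m:=t$ if $t\geq1$, and otherwise let $m$ be any positive element of $R+t$. The conclusion follows from Proposition \ref{prop:thick}.
\end{proof}

Our construction starts from the last generator $x_r$ and works backwards, so it cannot produce infinite sets of finite sums. The following case of the question of \cite{BBHS} is therefore beyond its reach.

\begin{Question}
Suppose $A\subset\N$ meets the set of finite sums of every infinite sequence in $\N$. Does every translate of $A$ contain arbitrarily long geometric progressions?
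\end{Question}

\subsection{Proof of Proposition \ref{prop:rec}}\label{sec:rec}

Take $(X,\mu,T)$, $\tilde E$ and $I_k$ from Theorem \ref{thm:corr}. The limit in Proposition \ref{prop:rec} then equals $\kappa(h)=\mu\big(\bigcap_{\ell\in\cL}T^{-\ell(h)}\tilde E\big)$. By Theorem \ref{thm:dec}(a) there is a nilsequence $\psi$ on $\Z^r$ such that $\kappa-\psi$ is a null sequence. We will show that $\psi$ is bounded below by a positive constant on a basic neighbourhood.

The value $\kappa(0)$ says nothing about $\psi(0)$, since a null sequence may be large at a single point. We obtain a lower bound by summing over dilations, in the manner of Varnavides.

\begin{Lemma}\label{lem:pos}
We have $\psi(0)>0$.
\end{Lemma}

\begin{proof}
Put $\delta:=\mu(\tilde E)$ and write $\ell(h)=v_\ell\cdot h$ with $v_\ell\in\Z^r$. By the multidimensional Szemer\'edi theorem \cite{FK78} there is $L$ such that every subset of $Q:=\{1,\ldots,L\}^r$ of density at least $\delta/2$ contains a set $\{w+jv_\ell:\ell\in\cL\}$ with $w\in Q$ and $1\leq j\leq L$.

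Fix $h\in\Z^r$. The density of $\{w\in Q:T^{w\cdot h}x\in\tilde E\}$ in $Q$ has mean $\delta$ with respect to $x$, so it is at least $\delta/2$ on a set of measure at least $\delta/2$. Each $x$ in that set lies in $T^{-w\cdot h}\bigcap_\ell T^{-\ell(jh)}\tilde E$ for some $w\in Q$ and $j\leq L$. Therefore
\[
\sum_{j=1}^L\kappa(jh)\geq\theta:=\frac{\delta}{2L^r}\qquad\text{for all }h\in\Z^r.
\]
Each function $h\mapsto(\kappa-\psi)(jh)$ is a null sequence. Hence the non-negative nilsequence $h\mapsto\max\big(0,\theta-\sum_{j\leq L}\psi(jh)\big)$ has mean zero. By (N2) it vanishes at $h=0$, which gives $L\psi(0)\geq\theta$.
\end{proof}

A general nilsequence on $\Z^r$ need not be controlled by one-dimensional orbits along the forms $\ell\in\cL$. The next two lemmas show that $\psi$ is. Let $\cA$ be the linear span of the basic nilsequences
\begin{equation}\label{eq:phi}
\phi_y(h)=\prod_{\ell\in\cL}g(V^{\ell(h)}y),
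\end{equation}
where $(Y,V)$ is a nilsystem, $y\in Y$ and $g\colon Y\to[0,1]$ is continuous. On the space of all nilsequences on $\Z^r$ we use the inner product $\langle\phi,\phi'\rangle:=\mathbb{M}(\phi\phi')$. We denote its norm by $\|\cdot\|_2$ and the completion by $\mathcal H$.

\begin{Lemma}\label{lem:closure}
The nilsequence $\psi$ belongs to the closure of $\cA$ in $\mathcal H$.
\end{Lemma}

\begin{proof}
Let $\xi\in\mathcal H$ be orthogonal to $\cA$. We must show that $\langle\psi,\xi\rangle=0$. Given $\epsilon>0$, choose a nilsequence $\xi'$ with $\|\xi-\xi'\|_2\leq\epsilon$. Then $|\langle\phi_y,\xi'\rangle|\leq\epsilon$ for all functions \eqref{eq:phi}. Apply Theorem \ref{thm:dec}(b) with $\epsilon/(1+\|\xi'\|_\infty)$ in place of $\epsilon$. Null sequences do not contribute to means, so the dominated convergence theorem gives
\[
|\langle\psi,\xi'\rangle|\leq\epsilon+\Big|\int_Y\langle\phi_y,\xi'\rangle\,d\nu(y)\Big|\leq2\epsilon.
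\]
Thus $|\langle\psi,\xi\rangle|\leq(2+\|\psi\|_2)\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\begin{Lemma}\label{lem:cont}
There is a nil-Bohr$_0$ set $R$ such that $\psi(h)>\psi(0)/2$ for all $h\in W(\cL,R)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:closure} there are $\psi_1,\psi_2,\ldots\in\cA$ with $\|\psi-\psi_j\|_2\to0$. Together they involve countably many nilsystems with marked points, say $(Y_i,V_i,y_i)$, $i\in\N$. Fix a metric on each $Y_i$ and consider the nil-Bohr$_0$ sets
\[
R_k:=\{n\in\Z:\operatorname{dist}(V_i^ny_i,y_i)<1/k\text{ for all }i\leq k\}.
\]
If the lemma is false, then for every $k$ there is $h^{(k)}\in W(\cL,R_k)$ with $\psi(h^{(k)})\leq\psi(0)/2$. For all $i$ and all $\ell\in\cL$ we have $V_i^{\ell(h^{(k)})}y_i\to y_i$. It follows from \eqref{eq:phi} that
\[
\lim_{k\to\infty}\psi_j(h+h^{(k)})=\psi_j(h)\qquad\text{for all $j\in\N$ and $h\in\Z^r$.}
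\]
By (N3) we may assume that $\psi(\cdot+h^{(k)})$ converges pointwise to a nilsequence $\psi^*$. Then $(\psi^*-\psi_j)^2$ is a pointwise limit of translates of $(\psi-\psi_j)^2$. By the uniformity in (N1), these two functions have the same mean. Consequently
\[
\|\psi^*-\psi\|_2\leq\|\psi^*-\psi_j\|_2+\|\psi_j-\psi\|_2=2\|\psi-\psi_j\|_2\xrightarrow{j\to\infty}0,
\]
and (N2) gives $\psi^*=\psi$. But $\psi^*(0)\leq\psi(0)/2$, which contradicts Lemma \ref{lem:pos}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Let $R$ be given by Lemma \ref{lem:cont}, let $\eta:=\psi(0)/4>0$, and let $Z:=\{h:|\kappa(h)-\psi(h)|>\eta\}$. Then $Z$ is null and $\kappa\geq\eta$ on $W(\cL,R)\setminus Z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:thick}}\label{sec:thick}

\begin{Lemma}\label{lem:rational}
Let $P$ be a connected and simply connected nilpotent Lie group, let $\Lambda$ be a discrete cocompact subgroup, and let $b\in P$. There exist $q\in\N$ and a closed set $Y_1\subset P/\Lambda$ containing $b\Lambda$ such that:
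\begin{enumerate}[label=(\roman*)]
\item for every positive multiple $N$ of $q$, the set $Y_1$ is invariant and minimal under $b^N$;
\item there are rational elements $u\in P$ arbitrarily close to $b$ with $u\Lambda\in Y_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:nil}, the closure $Y$ of $\{b^n\Lambda:n\in\Z\}$ is minimal and equals $H\Lambda/\Lambda$, where $H$ is a closed subgroup containing $b$. Let $H^\circ$ be the identity component of $H$. The connected components of $Y$ are the $H^\circ$-orbits. There are finitely many of them, say $q$, and $b$ permutes them cyclically. In particular $H^\circ\cap\Lambda$ is cocompact in $H^\circ$. Let $Y_1:=bH^\circ\Lambda/\Lambda$. Then $b^q$ acts minimally on $Y_1$. All powers of a minimal homeomorphism of a connected space are minimal, so (i) holds.

Since $b^q\Lambda$ lies in the component of $\Lambda$, there is $\lambda\in H\cap\Lambda$ with $b^q\in H^\circ\lambda$. Let $K$ be the normalizer of $H^\circ$ in $P$. If $g\in K$, then $\operatorname{ad}(\log g)$ is a polynomial in $\operatorname{Ad}(g)$ and so preserves the Lie algebra of $H^\circ$. Hence $K$ contains the one-parameter subgroup through $g$. Thus $K$ is connected and contains both $b$ and the rational element $\gamma:=\lambda^{1/q}$.

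In the connected and simply connected nilpotent group $K/H^\circ$, the images of $b$ and $\gamma$ have the same $q$-th power. They are therefore equal, that is, $bH^\circ=\gamma H^\circ$. By Theorem \ref{thm:nil}(c) the rational elements are dense in $H^\circ$, and hence in $\gamma H^\circ$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
The set $\{n:mn\in R\}$ is nil-Bohr and contains $1$. After conjugating the translation we can write it as $\{n:a^n\Gamma\in U\}$, with $U\subset G/\Gamma$ open and $a\Gamma\in U$. Let $G=G_1\supset\ldots\supset G_s\supset G_{s+1}=\{1\}$ be the lower central series, and let $P$ be the set of maps $u\colon\Z\to G$ of the form
\begin{equation}\label{eq:HP}
u(f)=g_1^{\binom f1}g_2^{\binom f2}\cdots g_s^{\binom fs},\qquad g_j\in G_j.
\end{equation}
Under pointwise multiplication $P$ is a connected and simply connected nilpotent Lie group (the Hall--Petresco group), and $\Lambda:=\{u\in P:u(\Z)\subset\Gamma\}$ is a discrete cocompact subgroup (see \cite[Section 5]{BHK}). For each $f\in\Z$ the map $u\Lambda\mapsto u(f)\Gamma$ is well defined and continuous.

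Apply Lemma \ref{lem:rational} to the element $b\in P$ given by $b(f):=a^f$. Since $b(1)\Gamma\in U$, we find a rational $u\in P$ with $u\Lambda\in Y_1$ and $u(1)\Gamma\in U$.

We claim that $f\mapsto u(f)\Gamma$ is periodic. Every value $u(f)$ is a rational element of $G$. Putting $f=1,\ldots,s$ in \eqref{eq:HP}, we see successively that $g_1,\ldots,g_s$ are rational. So $\Gamma$ has finite index in the group $\Gamma'$ generated by $\Gamma$ and $g_1,\ldots,g_s$, and it contains a normal subgroup of $\Gamma'$ of some finite index $e$. The point $u(f)\Gamma$ then depends only on the residues of $\binom f1,\ldots,\binom fs$ modulo $e$, and these have period $s!\,e$.

Put $N:=q\,s!\,e$, and let $F\subset S_N$ be finite. For all $f\in F$ we have $u(f)\Gamma=u(1)\Gamma\in U$. Hence
\[
O:=\{v\Lambda\in Y_1:v(f)\Gamma\in U\text{ for all }f\in F\}
\]
is a non-empty relatively open subset of $Y_1$. By the minimality of $b^N$ on $Y_1$, the set of $n\in S_N$ with $b^n\Lambda\in O$ is syndetic. For each such $n$ we have $a^{nf}\Gamma\in U$ for all $f\in F$, that is, $mnF\subset R$.

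Finally, the set of $n\in\N$ for which $mnF$ meets $(R\cap\N)\setminus A$ is null, and a syndetic set remains syndetic when a null set is removed.
\end{proof}

\section{Applications to Ramsey theory and ergodic theory}\label{sec:appl}

We recall some standard facts, for which we refer to \cite{HS}. A set that is multiplicatively thick in $S_N$ is central in the semigroup $(S_N,\cdot)$. In every finite partition of a central set one of the cells is central. A central subset of $(S_N,\cdot)$ contains arbitrarily long geometric progressions and all finite products of an infinite increasing sequence.

\begin{proof}[Proof of Corollary \ref{C}]
If $(B-1)\cap\N$ is not a Rado set, then $A:=\N\setminus(B-1)$ is Rado$^*$. By Theorem \ref{A} with $t=m=1$, the set $A+1$ is multiplicatively thick in some $S_N$. Since $A+1$ is disjoint from $B$, this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
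Call a colour class $C$ \emph{good} if $(C-1)\cap\N$ is a Rado set. By Theorem \ref{B}, for every other class $C$ there is a nil-Bohr$_0$ set whose intersection with $C-1$ is null. Let $R$ be the intersection of these finitely many nil-Bohr$_0$ sets (with $R=\Z$ if there are none). Up to a null set, $(R+1)\cap\N$ is contained in the union of the good classes. By Proposition \ref{prop:thick} with $m=1$, this union is multiplicatively thick in some $S_N$. So some good class has central intersection with $S_N$, which proves the first assertion.

For the second, refine the colouring by recording for each $n$ the answers to two questions. Is $n=x+y-1$ for some $x,y\geq2$ of the same original colour as $n$? Is $n=zw$ for some $z,w\geq2$ of the same original colour as $n$? By the first assertion, some class of the refined colouring contains a triple $x,y,x+y-1$ and a triple $z,w,zw$, with $x,y,z,w\geq2$. Both answers are therefore positive on this class. Any one of its elements yields a solution of $x+y-1=zw$ that is monochromatic for the original colouring.
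\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The set $A$ is $\IP_0^*$ by Example \ref{ex}(3), so (a) follows from Theorem \ref{B}. By Theorem \ref{A}, $A+1$ is multiplicatively thick in some $S_N$. Hence there is an infinite sequence $(n_i)$ such that $n_I:=\prod_{i\in I}n_i$ lies in $A+1$ for all finite non-empty $I\subset\N$. The families $(V_{n_I}^j)_I$, $1\leq j\leq k$, are commuting IP-systems of measure preserving transformations. By the IP Szemer\'edi theorem \cite{FK85}, there is $I$ with $\nu(E'\cap V_{n_I}^{-1}E'\cap\ldots\cap V_{n_I}^{-k}E')>0$. This proves (b) with $n=n_I$.
\end{proof}

\section{Other syndetic sets and proofs of Theorems \ref{F} and \ref{G}}\label{sec:beyond}

\subsection{Translates of $\Delta^*$ sets}

As in \cite{BFW,HK11}, we build a difference set in the complement of $A$ by intersecting translates of that complement.

\begin{proof}[Proof of Theorem \ref{F}(a)]
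For $E\subset\Z$, let $\m(E)$ be the limit of $\frac1{\log M}\sum_{n\in E,\,1\leq n\leq M}\frac1n$ along a fixed non-principal ultrafilter. Then $\m$ is finitely additive and translation invariant, and $\m(qE)=\m(E)/q$ for $q\in\N$. Suppose that $A\subset\N$ and that $A+t$ contains no $k$-term geometric progression. We show that $A$ is not $\Delta^*$. Put $C:=\N\setminus A$.

Let $N\in\N$ and $\epsilon>0$, and put $\rho:=N+1$. By Szemer\'edi's theorem there is $L$ such that, for every $n\in\N$, at most $\epsilon L$ of the numbers $n\rho^j$ with $0\leq j<L$ lie in $A+t$. Averaging over $n\equiv t\bmod N$, we find $j$ such that
\[
\m(\{n\equiv t\bmod N:n\rho^j\in A+t\})\leq\epsilon/N.
\]
With $q:=N\rho^j$ and $b:=t(\rho^j-1)$, this gives
\begin{equation}\label{eq:thin}
N\mid q,\qquad N\mid b,\qquad\m(A\cap(b+q\Z))\leq\epsilon/q.
\end{equation}

We claim that every $E\subset\N$ with $\delta:=\m(E)>0$ has an element $s$ such that $\m(E\cap(C+s))>0$. For $q\in\N$ define the $q$-periodic function $e_q(x):=q\,\m(E\cap(x+q\Z))\in[0,1]$. Choose $N$ so that $\mathbb{M}(e_N^2)$ is within $\delta^2/4$ of $\sup_q\mathbb{M}(e_q^2)$, where $\mathbb{M}$ denotes the mean value. Take $q$ and $b$ as in \eqref{eq:thin} with $\epsilon=\delta^2/2$. The function $e_q-e_N$ is orthogonal to all $N$-periodic functions and has mean square at most $\delta^2/4$. Hence
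\[
\mathbb{M}\big(e_q(\cdot)\,e_q(\cdot+b)\big)\geq\mathbb{M}(e_N^2)-\delta^2/4\geq3\delta^2/4.
\]
So there is $x$ with $e_q(x)>0$ and $e_q(x+b)\geq3\delta^2/4$. For any $s\in E\cap(x+q\Z)$ we get $\m(E\cap(C+s))\geq(e_q(x+b)-\epsilon)/q>0$, as claimed.

Starting from $E_0=\N$, choose $s_i\in E_{i-1}$ so that $E_i:=E_{i-1}\cap(C+s_i)$ satisfies $\m(E_i)>0$. Then $s_j-s_i\in C$ whenever $i<j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}(b)]
For $j\in\N$ put $q_j:=1+j8^j$ and
\[
B_j:=\{n\in q_j\N:\{\log n\}\in[4^{-j},2\cdot4^{-j}]\},
\]
where $\{\cdot\}$ is the fractional part. Let $B:=\bigcup_jB_j$ and $A:=\N\setminus(B-1)$.

Given $N$, choose a finite set $F\subset q_NS_N\subset S_N$ whose logarithms meet every arc of length $4^{-N}$ in $\R/\Z$. Every set $nF$, $n\in\N$, then meets $B_N$. Since $A+1$ is disjoint from $B$, it is not multiplicatively thick in any coset of $S_N$.

It remains to check that $A$ is $\Delta^*$. If $n\in B_j$ and $n'\in B_{j'}$ with $j\neq j'$, then $|\log(n'/n)|\geq4^{-j}/2\geq n^{-2/3}/2$. So two sufficiently large elements of $B$ at a fixed distance from each other lie in the same $B_j$. Suppose now that $s_l-s_i+1\in B$ for all $i<l$. For large $l$, the numbers $s_l-s_1+1$ and $s_l-s_2+1$ lie in the same $B_j$, and so $q_j$ divides $s_2-s_1$. Hence there are a fixed $j$ and an infinite set of indices $l$ on which $s_l-s_1+1\in B_j$ and $s_l$ is constant modulo $q_j$. Fix $i$ in this set and let $l$ be a sufficiently large element of it. Then $s_l-s_i+1\in B_j$, although this number is congruent to $1$ modulo $q_j$. This is a contradiction.
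\end{proof}

\subsection{Harmonic progressions}

\begin{Example}\label{ex:harm}
Some sets of positive density contain no four-term harmonic progression. Indeed, the reciprocals of such a progression are proportional to $a,a+e,a+2e,a+3e$ for some coprime $a,e\in\N$. Its largest term is then a multiple of
\[
Q(a,e):=\frac{\operatorname{lcm}(a,a+e,a+2e,a+3e)}{a}\geq\max\Big(2,\frac{(a+e)^3}{12}\Big).
\]
Since $\sum_{a,e}1/Q(a,e)<\infty$, the integers divisible by no $Q(a,e)$ have positive density, by the Heilbronn--Rohrbach inequality.
\end{Example}

To prove Theorem \ref{G} we look for an integer $z$ with many divisors $\alpha$ such that $z/\alpha$ lies in the given set. The family of overlapping progressions used for this is of a kind familiar from the work of Ruzsa \cite{Ruz} and from the arithmetic Kakeya problem \cite{GR}.

\begin{proof}[Proof of Theorem \ref{G}]
Suppose $S$ meets every block of $d$ consecutive positive integers, and let $k\in\N$. By Szemer\'edi's theorem there is $L$ such that every subset of $\{0,\ldots,L-1\}$ of density at least $1/d$ contains a $k$-term arithmetic progression. Put $M:=(L^d)!$, and for $v\in\{0,\ldots,L-1\}^d$ define
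\[
\alpha(v):=1+M\sum_{i=1}^dv_iL^{i-1},\qquad\beta(v):=-M\sum_{i=1}^di\,v_iL^{i-1}.
\]
For $v\neq v'$, every prime factor of $\alpha(v)-\alpha(v')$ divides $M$. The numbers $\alpha(v)$ are therefore pairwise coprime. By the Chinese remainder theorem there is $y$ such that $x(v):=(y+\beta(v))/\alpha(v)$ is a positive integer for every $v$.

For each $v$, one of the numbers $x(v)+1,\ldots,x(v)+d$ lies in $S$. So there is $j\leq d$ such that $x(v)+j\in S$ for a proportion at least $1/d$ of all $v$. The same then holds on some line along which only the coordinate $v_j$ varies. On this line
\[
z:=\alpha(v)\big(x(v)+j\big)=y+j+M\sum_{i=1}^d(j-i)v_iL^{i-1}
\]
is constant, while $\alpha(v)$ is a non-constant affine function of $v_j$. By the choice of $L$, we have $z/\alpha(v)\in S$ for $k$ values of $\alpha(v)$ in arithmetic progression.
\end{proof}

\end{document}
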